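\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\title[Principal blocks with finite derived equivalence class]
{The principal blocks that are derived equivalent to only finitely many algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rickard gave a sufficient condition for a block to be derived equivalent to
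infinitely many algebras, up to Morita equivalence. We decide this property for
the principal block of every finite group $G$, at every prime $p$. There are
finitely many such algebras if and only if the block is tilting-discrete, if and
only if a Sylow $p$-subgroup of $O^p(G)$ is cyclic, dihedral, semidihedral or
generalized quaternion. The main step is a lower bound for the growth of the loop
space homology of $BG^\wedge_p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Groups $G$ are
finite, and $B_0(G)$ is the principal block of $kG$. A finite-dimensional algebra
has \emph{finite derived class} if the algebras derived equivalent to it fall into
finitely many Morita equivalence classes. A symmetric algebra is
\emph{tilting-discrete} if, for each $n$, it has only finitely many basic tilting
complexes concentrated in degrees $-n,\dots,0$. Call a $p$-group \emph{small} if
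it is cyclic (possibly trivial), or if $p=2$ and it is dihedral (including
$C_2\times C_2$), semidihedral or generalized quaternion.

\subsection*{Previous results}
Let $A$ be a symmetric algebra with indecomposable projectives $P_i$ $(i\in I)$.
Let $I_0\subset I$, $j\notin I_0$ and $Q=\bigoplus_{i\in I_0}P_i$. The main
theorem of Rickard \cite{Ri} says that $A$ has infinite derived class if
\begin{equation}\tag{R}
\text{the $\End(Q)$-module $\Hom(Q,P_j)$ has an unbounded minimal projective
resolution.}
\end{equation}
He verified (R) for a group $(C_3\times C_3)\rtimes C_2$. He suggested that a
block with abelian defect group $D$ might have finite derived class only when $D$
is cyclic or a four-group, or the block has one simple module.

The best later results known to us come from $\tau$-tilting theory.
\begin{itemize}
\item Eisele, Janssens and Raedschelders \cite{EJR} and Aihara
\cite[Theorem 4.1]{Ai25} showed that a block is tilting-discrete if the Cartan
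invariants in its derived class are bounded. So $\tau$-tilting infinite blocks
have infinite derived class. Aihara also treated the group $C_3\times S_3$, left
open in \cite{Ri}. He remarks that he does not know whether, for symmetric
algebras, tilting-discreteness implies such a bound.
\item Tame blocks are tilting-discrete \cite{EJR}. So are blocks covering a cyclic
block of a normal subgroup of $p$-power index (Kozakai \cite{Ko}).
\item Hiramae and Kozakai \cite{HK} observed that $kG$ is $\tau$-tilting finite if
$O^p(G)$ has small Sylow $p$-subgroups, and conjectured the converse. They proved
it for $G=P\rtimes H$ with $P$ an abelian $p$-group and $H$ an abelian $p'$-group,
and for some nonabelian $P$. Hiramae \cite{Hi} treated certain subgroups of
generalized symmetric groups.
\end{itemize}

\subsection*{New results}
We replace these sufficient conditions and special families by a classification.

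\begin{main}\label{A}
For every finite group $G$ and every prime $p$, the following are equivalent.
\begin{enumerate}
\item $B_0(G)$ has finite derived class.
\item The algebras derived equivalent to $B_0(G)$ have bounded Cartan invariants.
\item $B_0(G)$ is tilting-discrete.
\item A Sylow $p$-subgroup of $O^p(G)$ is small.
\item Every block of $kG$ is tilting-discrete and has finite derived class.
\end{enumerate}
\end{main}

The main implication is (3)$\Rightarrow$(4). Theorem \ref{A} classifies the
tilting-discrete group algebras, and so proves the Hiramae--Kozakai conjecture
with ``tilting-discrete'' in place of ``$\tau$-tilting finite''. We do not prove
their original conjecture, and we do not classify all non-principal blocks.

\begin{cor}
If $G$ has an abelian Sylow $p$-subgroup $P$, then $B_0(G)$ has finite derived
class if and only if $[P,N_G(P)]$ is cyclic or $C_2\times C_2$.
\end{cor}

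Indeed $[P,N_G(P)]=P\cap O^p(G)$ in this case. Thus, for principal blocks,
Rickard's suggestion is correct when $G=O^p(G)$, and the corollary gives the
correction needed in general.

\begin{cor}
A $p$-block of weight $w$ of a symmetric group has finite derived class if and
only if $w\le1$, or $p=2$ and $w\le3$.
\end{cor}

This follows because such a block is derived equivalent to $B_0(S_{pw})$
\cite{CR}.

Our starting point is that, when $I_0$ indexes the nontrivial simple modules,
Rickard's complexes are truncations of Benson's squeezed resolution \cite{Be},
which computes $H_*(\Omega BG^\wedge_p;k)$. The growth of this homology was
studied by Levi \cite{Le}, and examples are computed in \cite{Be,BGS}. We prove a
general lower bound.

Call a group \emph{exceptional} if $p$ is odd, its Sylow $p$-subgroup $S$ is
$C_p\times C_p$, and the automizer $N(S)/C(S)$ is the full orthogonal group $O(f)$
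of an anisotropic quadratic form $f$ on $S$. The group $O(f)$ is dihedral of order
$2(p+1)$.

\begin{main}\label{B}
Suppose that $O^p(G)$ is not exceptional and that its Sylow $p$-subgroups are not
small. Then there is $c>0$ such that
\[
\sum_{i\le n}\dim H_i(\Omega BG^\wedge_p;\F_p)\ge cn^2\qquad\text{for all }n\geq 1.
\]
\end{main}

For all these groups, therefore, (R) holds for one canonical choice of $I_0$ and
$j$. Exceptional groups are treated in Section \ref{sec:exc}. That is the only
place where the classification of finite simple groups is used. In particular it
is not used for $p=2$.

\section{Tilting complexes}

In this section algebras are finite-dimensional and symmetric. Silting complexes
are then tilting, so a tilting complex can be mutated at any summand \cite{AI}. A
basic tilting complex is \emph{reachable} if it arises from the basic projective
generator by left and right mutations at indecomposable summands. An algebra is
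\emph{$\tau$-tilting finite} if it has finitely many basic two-term tilting
complexes. We use the following known facts.

\begin{itemize}
\item[(T1)] $A$ is tilting-discrete if and only if $\End(T)$ is $\tau$-tilting
finite for all tilting complexes $T$, if and only if this holds for all reachable
$T$. In that case every basic tilting complex is reachable \cite{Ai13,AM}. In
particular, tilting-discreteness is a derived invariant.
\item[(T2)] A two-term presilting complex is a summand of a two-term silting
complex, and is determined by its class in $K_0$. If the mutation graph of
two-term silting complexes has a finite component, then it is connected
\cite{AIR}.
\item[(T3)] A $\tau$-tilting finite algebra (symmetric or not) has finitely many
bricks, so its quiver has no multiple arrows between distinct vertices. Every
element of $K_0(\operatorname{proj})$ is the class of a two-term presilting
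complex \cite{DIJ}.
\item[(T4)] If a block has small defect groups, then the algebras derived
equivalent to it have bounded Cartan invariants.
\end{itemize}
In (T4), for cyclic defect groups the algebras are Brauer tree algebras with a
fixed number of edges and fixed multiplicity \cite{GR,Ri89}. Otherwise they are of
dihedral, semidihedral or quaternion type, since these classes are closed under
derived equivalence \cite{Ho}. Erdmann's tables of such algebras \cite{Er} contain
only finitely many Cartan matrices of any given determinant, and the determinant
is a derived invariant.

\subsection*{Rickard's complexes}
Let $I_0,j,Q$ be as in the introduction. We recall the construction of \cite{Ri}.
Put $Y_0=P_j$ and
\[
Y_t=(R_{t-1}\to\dots\to R_0\to P_j),
\]
where $R_t$ is the projective cover of the trace of $Q$ in $H_t(Y_t)$. Then $Y_t$
is indecomposable and $Q[t]\oplus Y_t$ is a summand of a tilting complex. There
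are triangles
\begin{equation}\label{tri}
R_t[t]\to Y_t\to Y_{t+1}\to R_t[t+1]
\end{equation}
whose first map is a minimal right $\add Q[t]$-approximation. Condition (R) says
that $\dim R_t$ is unbounded. We first strengthen the conclusion that can be drawn
from (R) for blocks.

\begin{prop}\label{bounded}
If $A$ is tilting-discrete, then $\dim R_t$ is bounded, for every $I_0$ and $j$.
\end{prop}

\begin{proof}
Let $F_t=\End(Y_t)$, and let $\bar F_t$ be its quotient by the maps factoring
through $\add Q[t]$. Applying $\Hom(Y_t,-)$ to \eqref{tri} gives
$\Hom(Y_t,Y_{t+1})\cong\bar F_t$, because $\Hom(Y_t,Q[t+1])=0$. The same vanishing
shows that the last map of \eqref{tri} is a left $\add Q[t+1]$-approximation.
Since $\Hom(Q[t],Y_{t+1})=0$, applying $\Hom(-,Y_{t+1})$ gives
$\Hom(Y_t,Y_{t+1})\cong\bar F_{t+1}$. So $\dim\bar F_t$ is independent of $t$.

Let $E=\End(Q)$, $N_t=\Hom(Q[t],Y_t)$ and $\bar N_t=N_t/N_tJ(E)$. Then
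$\dim\bar N_t$ is the number of indecomposable summands of $R_t$. All composites
$Q[t]\to Y_t\to Q[t]$ lie in $J(E)$, so $\bar N_t$ is an $\bar F_t$-module. Its
minimal number of generators is
\[
\dim N_t/\bigl(N_tJ(E)+J(F_t)N_t\bigr).
\]
This is the number of arrows from the vertices in $I_0$ to the vertex $Y_t$ in the
quiver of $\Gamma_t=\End(Q[t]\oplus Y_t)$.

Now $\Gamma_t$ has the form $eBe$ with $B$ derived equivalent to $A$. Two-term
presilting complexes over $eBe$ give such complexes over $B$, so $\Gamma_t$ is
$\tau$-tilting finite by (T1) and (T2). By (T3) there are at most $|I_0|$ of the
arrows in question. Hence $\dim\bar N_t\le|I_0|\dim\bar F_0$.
\end{proof}

\begin{cor}\label{loops}
Suppose that $B_0(G)$ is tilting-discrete. Let $H\trianglelefteq G$ have index
prime to $p$, for example $H=G$. Then the mod $p$ Betti numbers of
$\Omega BH^\wedge_p$ are bounded.
\end{cor}

\begin{proof}
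Benson's squeezed resolution for $H$ starts with the projective cover of $k$. Each
further term is the projective cover of $[O^p(H),K]$, where $K$ is the kernel of
the preceding differential (the whole module, at the first step). Its homology is
$H_*(\Omega BH^\wedge_p;k)$, by the main theorem of \cite{Be}.

Let $I_0$ index the simple $B_0(G)$-modules on which $H$ acts nontrivially, and
let $j$ index $k$. The trace of $Q$ in a $B_0(G)$-module $K$ is then $[O^p(H),K]$.
Restriction to $H$ preserves projective covers. So $\dots\to R_1\to R_0\to P_j$
restricts to the squeezed resolution, and Proposition \ref{bounded} applies.
\end{proof}

The first half of the next proof is the argument of \cite{EJR,Ai25}.

\begin{lemma}\label{finite}
Let $B$ be a block of $kG$. If the Cartan invariants of $\End(T)$ are bounded for
reachable $T$, then $B$ is tilting-discrete and has finite derived class.
\end{lemma}

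\begin{proof}
The Euler form on $K_0(\operatorname{proj}B)$ is positive definite, and its value
on a summand $U$ of a tilting complex is $\dim\End(U)$. So the indecomposable
summands of reachable complexes have finitely many classes in $K_0$. By (T2),
$\End(T)$ is $\tau$-tilting finite for each reachable $T$. By (T1), $B$ is
tilting-discrete and all basic tilting complexes are reachable.

The block and its indecomposable projectives are defined over a finite field
$\F\subset k$. Minimal approximations and cones commute with extension of scalars
from $\F$. By induction, the indecomposable summands of a reachable $T$ are
defined over $\F$, and hence so is $\End(T)$. There are only finitely many
$\F$-algebras of bounded dimension.
\end{proof}

The next lemma uses induction of tilting complexes, as in \cite{Ko}.

\begin{lemma}\label{ind}
Let $H\trianglelefteq G$ have $p$-power index, and let $e$ be a $G$-invariant
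central idempotent of $kH$.
\begin{enumerate}
\item[(a)] If the algebras derived equivalent to $kHe$ have bounded Cartan
invariants, then so do the endomorphism algebras of reachable complexes over
$kGe$.
\item[(b)] If $G$ fixes each simple $kHe$-module and $kGe$ is tilting-discrete,
then $kHe$ is tilting-discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a basic tilting complex over $kHe$ whose isomorphism class is
$G$-invariant. By Mackey's formula $\Ind U$ is tilting, and $\End(\Ind U)$ is a
crossed product of $\End(U)$ with $G/H$. The radical of $\End(U)$ generates a
nilpotent ideal. The quotient is a product of matrix algebras over group algebras
of $p$-groups, with one factor for each orbit of indecomposable summands of $U$.
(There is no twisting, as $H^2(P,k^\times)=0$ for a $p$-group $P$.) So these
summands induce to indecomposable complexes, and two of them have isomorphic
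inductions exactly when they are conjugate.

(a) Write $U=U'\oplus U''$, where $U'$ is the sum over one orbit. The mutations of
$U$ at $U'$ are again invariant. Since $\Res\Ind U''\in\add U''$, induction takes
$\add U''$-approximations to $\add(\Ind U'')$-approximations. It follows that
every reachable complex over $kGe$ has the same additive closure as $\Ind U$ for
some invariant $U$. For summands $U_1,U_2$ of $U$ we have
\[
\dim\Hom(\Ind U_1,\Ind U_2)=\sum_{g\in G/H}\dim\Hom(U_1,{}^gU_2),
\]
which gives the bound.

(b) By induction on mutations, every indecomposable summand of a reachable complex
over $kHe$ is invariant. Suppose $kHe$ is not tilting-discrete. By (T1) and (T2),
there are a reachable $U$ and infinitely many reachable $V$ that are two-term with
respect to $U$. The tilting complexes $\Ind V$ are two-term with respect to
$\Ind U$. Their additive closures are distinct, since
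$\Res\Ind V\cong V^{\oplus|G:H|}$. This contradicts (T1) for $kGe$.
\end{proof}

\section{Loop spaces with finite homology groups}

From now on (co)homology of spaces and groups has coefficients in $\F_p$. Hopf
algebras are graded, connected and of finite type over $\F_p$, and commutative
means graded commutative. The method of this section is that of Browder's
biprimitive forms \cite{Br63}. Compare McCleary's use of the Bockstein spectral
sequence in \cite{Mc}.

Put $\phi_b=1+z^b+\dots+z^{(p-1)b}$. By Borel's structure theorem
\cite[\S7]{MM}, the Poincar\'e series of a commutative Hopf algebra $\cH$ has the
form
\begin{equation}\label{series}
\Pi_\cH=\prod_{a\in\mathsf O}(1+z^a)\prod_{b\in\mathsf E}\phi_b .
\end{equation}
Here $\mathsf O$ and $\mathsf E$ are multisets of odd and even positive integers
respectively, and $\mathsf O$ lists the degrees of a basis of the odd-degree
indecomposables. This holds for $p=2$ as well. The series modulo $z^n$ determines
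the entries less than $n$.

A \emph{move} on such a series chooses $a\in\mathsf O$ and $b\in\mathsf E$ with
$|a-b|=1$, deletes $b$, and replaces $a$ by $a+(p-1)b$. Write
$\Pi\rightsquigarrow\Pi'$ if, for every $n$, finitely many moves take $\Pi$ to a
series congruent to $\Pi'$ modulo $z^n$. This relation is transitive, because a
finite sequence of moves involves only finitely many entries. It is also preserved
by $z$-adic limits in $\Pi'$.

\begin{lemma}\label{hopf}
Let $\cH$ be a commutative Hopf algebra with a differential $\partial$ of degree
$\pm1$ that is a derivation and a coderivation. Then
$\Pi_\cH\rightsquigarrow\Pi_{H(\cH,\partial)}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the class of commutative Hopf algebras in which all elements
of positive degree have zero $p$th power. It is closed under taking homology. By
\cite[Proposition 4.20]{MM}, $\cH\in\mathcal C$ if and only if the primitives
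inject into the indecomposables, that is, if and only if the dual $\cH^*$ is
primitively generated.

Suppose first that $\cH$ and $\cH^*$ both lie in $\mathcal C$. Then $\cH$ is the
free commutative algebra on its space $V$ of primitives, modulo $p$th powers, and
$\partial V\subset V$. Split the complex $V$ into one-dimensional complexes and
acyclic two-dimensional complexes. An acyclic summand contributes a tensor factor
$\Lambda(v)\otimes\F_p[u]/(u^p)$, with $|v|$ odd and $\partial u=v$ or
$\partial v=u$. In both cases its homology has basis $1,vu^{p-1}$. This is a move,
so the lemma holds in this case.

In general, filter $\cH$ by powers of its augmentation ideal. This gives a
spectral sequence of differential Hopf algebras that starts with the primitively
generated algebra $\gr\cH$. In each degree it reaches $\gr H(\cH,\partial)$ after
finitely many steps. So it suffices to prove the lemma for each page.

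If $\cH\in\mathcal C$, then $\gr\cH$ and its dual lie in $\mathcal C$, hence so do
all pages and their duals. This proves the lemma for $\mathcal C$. For arbitrary
$\cH$, the dual of every page lies in $\mathcal C$, and we apply the case just
proved to these duals.
\end{proof}

\begin{prop}\label{odd}
Let $Z$ be a connected loop space whose reduced integral homology groups are
finite. Write the Poincar\'e series $\Pi$ of $H^*(Z)$ as in \eqref{series}.
\begin{enumerate}
\item[(a)] If $\mathsf O$ is empty, then $\Pi=1$.
\item[(b)] If $\mathsf O=\{2d-1\}$, then $\mathsf E$ has an entry
$b\in\{2d-2,2d\}$, and all its other entries are at least $M=2d-2+(p-1)b$.
\item[(c)] If $\mathsf O$ has at least two entries, then
$\sum_{i\le n}\dim H_i(Z)\ge cn^2$ for some $c>0$ and all $n\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
The cohomology Bockstein spectral sequence of $Z$ consists of commutative
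differential Hopf algebras \cite{Br61}. It converges degreewise to $\F_p$. So
$\Pi\rightsquigarrow1$ by Lemma \ref{hopf}. In case (a) no move is possible, so
$\Pi=1$.

In case (b), take moves that remove all entries up to $2dp$. The first deletes
some $b\in\{2d-2,2d\}$. After it the odd entry is at least $M+1$, so later moves
delete only entries that are at least $M$. As $M\le 2dp$, this proves (b).

In case (c), let $a,a'$ be two entries. For any $s$ there is a sequence of moves
in which each of them is moved at least $s$ times. Let $b_1,\dots,b_s$ and
$b'_1,\dots,b'_s$ be the entries deleted by their first $s$ moves. A move
multiplies $a+1$ by at most $p$. Hence the polynomial
$\prod_i\phi_{b_i}\phi_{b'_i}$ has degree at most $p^s(a+a'+2)$. Its coefficients
sum to $p^{2s}$, and they are bounded above by those of $\Pi$. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{B}}

The space $X=BG^\wedge_p$ has the same mod $p$ cohomology as $G$, its homotopy
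groups are finite $p$-groups, and its universal cover is $BO^p(G)^\wedge_p$
\cite{BK}. So we may assume that $G=O^p(G)$ and $X$ is simply connected. Let $S$
be a Sylow $p$-subgroup, and put
\[
Z=\Omega X,\qquad \cH=H^*(Z),\qquad L=H_*(Z).
\]
By the Evens--Venkov theorem, $H^{>0}(G)$ restricts nontrivially to each subgroup
of order $p$. So case (a) of Proposition \ref{odd} occurs only if $S=1$. We assume
that case (b) holds, with $d,b,M$ as there. \emph{We must prove that $S$ is small
or $G$ is exceptional.}

Let $n\ge2$ be least with $H^n(X)\neq0$. Then $n=2$ if $d=1$, and
$n=1+\min(b,2d-1)$ if $d\ge2$. The cohomology suspension $H^i(G)\to\cH^{i-1}$ is
an isomorphism for $2\le i\le2n-2$. In all cases $2d\le2n-2$. Thus $H^{2d}(G)$ is
one-dimensional. Let $x$ be a generator.

\subsection{One class detects all subgroups of order $p$}

\begin{lemma}\label{detect}
The restriction of $x$ to every subgroup $C$ of order $p$ is nonzero.
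\end{lemma}

\begin{proof}
Let $i:BC\to X$ be the natural map. Consider the fibrations
\begin{align*}
F&=\{(c,\gamma):\gamma\text{ is a path from }i(c)\text{ to the base point}\}
\longrightarrow BC,\\
F'&=\{(c_1,c_2,\gamma):\gamma\text{ is a path from }i(c_1)\text{ to }i(c_2)\}
\longrightarrow BC\times BC .
\end{align*}
Both have fibre $Z$ and are pulled back from simply connected bases. So their
Serre spectral sequences have constant coefficients. Choose generators
$\xi_m\in H^m(C)$ with $\beta\xi_m=\xi_{m+1}$ for odd $m$.

Some nonzero class in $H^{>0}(C)$ comes from $X$, and so dies in $F$. Hence the
spectral sequence of $F$ has a first nonzero differential $d_m$. On the fibre it
has the form $d_m(h)=\xi_m\otimes\theta(h)$, where $\theta\ne0$ is a derivation of
$\cH$ of degree $-j$, with $j=m-1$. Naturality for the fibrewise action
$F\times Z\to F$ gives $\Delta\theta=(\theta\otimes1)\Delta$. Applying the counit
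$\varepsilon$ gives $\theta=(\varepsilon\theta\otimes1)\Delta$. So there is
$w\in\cH^j$ with $\theta(w)=1$. As $\theta$ is a derivation that vanishes in lower
degrees, $w$ is indecomposable. If $j$ is odd, it follows that $j=2d-1$.

Suppose $j$ is even. We show that $\beta w$ is indecomposable, so that $j+1=2d-1$.
Composing one path with the reverse of another gives a map $F\times F\to F'$ over
$BC\times BC$. On fibres it is $(z_1,z_2)\mapsto z_1z_2^{-1}$, which is injective
in cohomology. Therefore, in the spectral sequence of $F'$, we have $d_r=0$ for
$r<m$, and
\[
d_m(h)=\theta(h)\,\eta\quad(h\in\cH^j),\qquad
\eta=\xi_m\otimes1-1\otimes\xi_m .
\]
So $w$ transgresses to $\eta$. Hence $\beta w$ transgresses to the class of
$\beta\eta=\xi_{m+1}\otimes1-1\otimes\xi_{m+1}$ in
\[
E_{m+1}^{m+1,0}=H^{m+1}(C\times C)\big/H^1(C\times C)\,\eta .
\]
This class is nonzero. For odd $p$, the elements of $H^1(C\times C)\eta$ are
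nilpotent and $\beta\eta$ is not. For $p=2$, the polynomial $t_1^m+t_2^m$ does not
divide $t_1^{m+1}+t_2^{m+1}$, as $m\ge3$.

All classes of $\cH$ of degree less than $j$ are permanent cycles for $F'$. So are
the classes of degree $j$ in $\ker\theta$. If $\beta w$ were decomposable, we
could therefore write $\beta w=w'+\ell w$, with $w'$ a permanent cycle and
$\ell\in\cH^1$. Then $0=d_m(\beta w)=\pm\eta\otimes\ell$, so $\ell=0$ and
$\beta w$ is a permanent cycle. This contradicts the previous paragraph.

Thus $m$ is $2d$ or $2d-1$. In either case $w$ is the suspension of a class
$\tilde w\in H^m(G)$. By naturality of transgression, $\tilde w|_C=\pm\xi_m$. So
$\tilde w$ or $\beta\tilde w$ is a class in $H^{2d}(G)=\F_px$ with nonzero
restriction to $C$.
\end{proof}

Let $V\le G$ be elementary abelian. For $p=2$ we have $H^*(V)=\F_2[t_i]$, and we
put $f_V=x|_V$. For odd $p$ we have $H^*(V)=\Lambda(s_i)\otimes\F_p[t_i]$ with
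$t_i=\beta s_i$, and we let $f_V$ be $x|_V$ modulo the $s_i$. Then $f_V$ is a form
on $V$ of degree $2d$ or $d$ respectively. Lemma \ref{detect} says that
\begin{equation}\label{aniso}
f_V(v)\ne0\quad\text{for all }0\ne v\in V .
\end{equation}

The next lemma is a form of Serre's argument on ideals invariant under the
Steenrod algebra. We read $\cP^i$ as $\Sq^i$ when $p=2$.

\begin{lemma}\label{serre}
Let $f\in\F_p[t_1,t_2]$ be a form of positive degree with no zero in
$\F_p^2\setminus0$. Write $f=g^q$, with $q$ a power of $p$ that is as large as
possible. Then $2q\le\deg f$, and $f$ does not divide $\cP^qf$.
\end{lemma}

\begin{proof}
Linear forms have zeros, so $\deg g\ge2$. We have $\cP^qf=(\cP^1g)^q$, and $\cP^1$
is the derivation $t_1^p\partial_1+t_2^p\partial_2$. Over $\bar\F_p$, some linear
factor $\ell=\alpha_1t_1+\alpha_2t_2$ of $g$ has multiplicity prime to $p$. If
$f\mid\cP^qf$, then $g\mid\cP^1g$, and so $\ell\mid\alpha_1t_1^p+\alpha_2t_2^p$.
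This gives $\alpha_1\alpha_2^p=\alpha_2\alpha_1^p$. So $\ell$ has a zero in
$\F_p^2\setminus0$, a contradiction.
\end{proof}

\subsection{Cohomology in low degrees}
In this subsection $d\ge2$. Then $b+1\le2n-2$, so $H^{b+1}(G)$ is one-dimensional.
Let $y$ be a generator.

\begin{lemma}\label{low}
\begin{enumerate}
\item[(a)] For $i\le M$, the space $H^i(G)$ is spanned by monomials in $x,y$. If
$p=2$, it is zero for $0<i\le M$ unless $i\in\{2d,b+1\}$.
\item[(b)] If $d=b=2$ and $p=2$, then $H^6(G)$ is spanned by $y^2$.
\item[(c)] If $d=b=2$ and $p$ is odd, then $H^{2p+2}(G)$ is spanned by
$\beta\cP^1y$ and $x^{(p+1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Rothenberg--Steenrod spectral sequence \cite{RS}
\[
E_2^{s,t}=\Ext_L^{s,t}(\F_p,\F_p)\Longrightarrow H^{s+t}(X).
\]
It is natural and multiplicative, and its edge map to $E_2^{1,*}$ is the
suspension. Let $\bar x,\bar y\in E_2^{1,*}$ represent $x,y$.

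Choose generators $u\in L_b$ and $v\in L_{2d-1}$. They are primitive for degree
reasons. The coproduct of $u^i$ has component $iu^{i-1}\otimes u$, and that of
$u^iv$ has component $u^i\otimes v$. So $u^i$ and $u^iv$ are nonzero for
$0\le i<p$. By Proposition \ref{odd}(b), they span $L$ in degrees less than $M$,
and also in odd degrees less than $M+2d-1$.

If $p=2$, then $M=2n-2$, and (a) follows from the suspension isomorphism. In (b),
$L_5$ is spanned by $uv$, so $E_2^{1,5}=0$. The only other term of total degree
$6$ is $E_2^{2,4}$, which is spanned by $\bar y^2$. This proves (b).

Now let $p$ be odd. The odd primitives of $L$ are dual to the odd indecomposables
of $\cH$, so they lie in degree $2d-1$. Hence the primitive $uv-vu$ is zero. The
element $v^2$ is primitive, and $u^i$ is not primitive for $1<i<p$. So $v^2=0$ if
its degree is less than $M$. Since $M\le pb$, the algebra $L$ agrees with
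$\F_p[u]\otimes\Lambda(v)$ in degrees less than $M$. Consequently
\begin{equation}\label{mono}
E_2^{s,t}\text{ is spanned by monomials in }\bar x,\bar y\text{ for }t<M .
\end{equation}
This proves (a).

In (c) we have $M=2p$. The space $X$ is $2$-connected and $\pi=\pi_3X$ is cyclic.
Consider the Postnikov map $X\to K=K(\pi,3)$. By Cartan's computation, $H^*(K)$ is
free commutative on the fundamental class $\iota$, its appropriate higher
Bockstein $\iota'\in H^4(K)$, the classes $\cP^1\iota$, $\beta\cP^1\iota$,
$\cP^1\iota'$, and classes of degree greater than $2p+2$. The classes
$\iota,\iota'$ pull back to nonzero multiples of $y,x$. Also $H^*(\Omega K)$ is
free commutative on the suspensions of $\iota$, $\iota'$, $\cP^1\iota'$ and
classes of higher degree.

The coproduct argument above now shows that $L\to H_*(\Omega K)$ is an isomorphism
in degrees less than $2p$. So \eqref{mono} holds for $K$ too. Moreover the two
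reduced cobar complexes agree in bidegrees $(2,2p)$ and $(3,2p)$, so
$E_2^{2,2p}(K)\to E_2^{2,2p}(X)$ is onto. All of $E_2^{2,2p}(K)$ consists of
permanent cycles. Indeed, the targets of its differentials are zero by
\eqref{mono}, as no monomial has total degree $2p+3\equiv1\pmod4$.

Finally $E_2^{1,2p+1}(X)=0$, because $L_{2p+1}$ is spanned by $u^{p-1}v$. Thus
$H^{2p+2}(X)$ is spanned by $x^{(p+1)/2}$ and the images of those classes in
$H^{2p+2}(K)$ that suspend to zero. These classes are spanned by
$\beta\cP^1\iota$ and $(\iota')^{(p+1)/2}$. This proves (c).
\end{proof}

\subsection{The prime $2$}
If $S$ has no four-subgroup, it is cyclic or generalized quaternion. So let
$V\le S$ be a four-subgroup and put $f=f_V$. We show that $C_S(V)=V$. By Suzuki's
lemma \cite[\S1]{Bk}, $S$ is then dihedral or semidihedral.

It suffices to show that $V$ lies in no subgroup $C_2^3$ or $C_4\times C_2$. The
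image of $H^*(C_4\times C_2)\to H^*(V)$ is $\F_2[t_1^2,t_2]$ in a suitable basis.
So $C_4\times C_2$ is excluded as soon as the image of $H^*(G)$ contains one of
the $GL(V)$-invariants
\[
\omega_2=t_1^2+t_1t_2+t_2^2,\qquad \omega_3=t_1^2t_2+t_1t_2^2 .
\]

\emph{Case $d=1$.} By \eqref{aniso}, $f=\omega_2$. There is no subgroup $C_2^3$,
since a quadratic form in three variables has a nontrivial zero.

\emph{Case $d=b=2$.} By \eqref{aniso},
\[
f=t_1^4+t_2^4+\alpha t_1^3t_2+\alpha't_1t_2^3+\gamma t_1^2t_2^2,
\qquad\alpha+\alpha'+\gamma=1.
\]
By Lemma \ref{low}(b), $\Sq^2x\in\F_2y^2$ is a square. The coefficients of
$t_1^5t_2$ and $t_1t_2^5$ in $\Sq^2f$ are $\alpha$ and $\alpha'$, so both vanish.
Hence $f=\omega_2^2$ and $\Sq^2f=\omega_3^2$. It follows that $y|_V=\omega_3$.

This applies to every four-subgroup. So on a subgroup $C_2^3$ the class $x$ would
restrict to
\[
\sum_it_i^4+\sum_{i<j}t_i^2t_j^2+t_1t_2t_3\,\ell
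\]
with $\ell$ linear. Evaluation at $(1,1,1)$ shows that $\ell\ne0$. Say $\ell$
involves $t_1$. Then $\Sq^2$ of this form involves $t_1^4t_2t_3$ and is not a
square, a contradiction.

\emph{The remaining cases do not occur.} If $d\ge2$ and $b=2d$, then Lemma
\ref{low}(a) gives $\Sq^ix=0$ for $2\le i\le2d-2$. If $d\ge3$ and $b=2d-2$, it
gives $\Sq^ix=0$ for $2\le i\le2d-4$. In both cases $\Sq^qf=0$ for every power $q$
of $2$ with $2\le q\le d$.

Write $f=g_0^2+t_1t_2g_1^2$. We have $\Sq^2\Sq^2=Q_0Q_1$, where $Q_0,Q_1$ are the
Milnor derivations $t_i\mapsto t_i^2$ and $t_i\mapsto t_i^4$. Thus
\[
0=\Sq^2\Sq^2f=(t_1^4t_2^2+t_1^2t_2^4)\,g_1^2 ,
\]
so $f$ is a square. Lemma \ref{serre} now gives a power $q$ of $2$ with
$2\le q\le d$ and $\Sq^qf\ne0$, a contradiction.

\subsection{Odd primes}
Suppose $S$ is not cyclic. Choose $V\cong C_p\times C_p$ in $S$ and put $f=f_V$.
By \eqref{aniso}, $d\ge2$. Let $q$ be as in Lemma \ref{serre}. The class $\cP^qx$
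has degree $2d+2q(p-1)\le d(p+1)$. If $d\ge3$, then $d(p+1)\le p(2d-2)\le M$. If
$d=2$ and $b=4$, then $d(p+1)\le4p-2=M$. In both cases Lemma \ref{low}(a) shows
that $\cP^qx$ is a scalar multiple of a power of $x$. This contradicts Lemma
\ref{serre}.

Hence $d=b=2$, and $f$ is an anisotropic quadratic form. Write
$y|_V=\sum\mu_{ij}s_it_j$, and regard $\mu$ as a bilinear form on $V$. Let
$\lambda\in\F_{p^2}^2$ be a nontrivial zero of $f$, and let $\bar\lambda$ be its
Galois conjugate. These two vectors are linearly independent. Since
$\beta y\in\F_px$, we have $\mu(\lambda,\lambda)=\mu(\bar\lambda,\bar\lambda)=0$.

By Lemma \ref{low}(c), $\cP^1x=c\,\beta\cP^1y+c'x^{(p+1)/2}$ with $c,c'\in\F_p$.
Restrict to $V$, set the $s_i$ to zero and evaluate at $\lambda$. This gives
\[
c\,\mu(\lambda,\bar\lambda)=\sum_i\lambda_i^p\,\partial_if(\lambda)
=f(\lambda+\bar\lambda)\in\F_p^\times .
\]
So $\mu(\lambda,\bar\lambda)$ and its conjugate $\mu(\bar\lambda,\lambda)$ are
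nonzero, and $\mu$ is nondegenerate.

Now $V$ lies in no $C_{p^2}\times C_p$, because classes restricted from that group
involve only one $s_i$, in a suitable basis. It lies in no $C_p^3$, because
ternary quadratic forms have nontrivial zeros. Hence $C_S(V)=V$. The group
$W=N_G(V)/C_G(V)$ lies in $O(f)$, which has order prime to $p$. So $N_S(V)=V$, and
therefore $S=V$.

By Swan's theorem, $H^*(G)=H^*(S)^W$. As $H^2(G)=0$, the class $s_1s_2$ is not
invariant, so $W$ contains a reflection. Over $\bar\F_p$ choose coordinates
$z_1,z_2$ such that $f=z_1z_2$ and this reflection interchanges them. Let
$m=|W\cap SO(f)|$, a divisor of $p+1$. Then $z_1^m+z_2^m$ is $W$-invariant and is
not a scalar multiple of a power of $f$. Lemma \ref{low}(a) forces $2m>M=2p$. So
$m=p+1$ and $W=O(f)$, and $G$ is exceptional. This proves Theorem \ref{B}. \qed

\section{Exceptional groups}\label{sec:exc}

\begin{prop}\label{exc}
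If $G$ is exceptional, then $B_0(G)$ is not tilting-discrete.
\end{prop}

\begin{proof}
Suppose that $B=B_0(G)$ is tilting-discrete. Let $S$ be a Sylow $p$-subgroup, and
put $W=O(f)$ and $N=S\rtimes W$. Then $B_0(N_G(S))\cong kN$.

\smallskip
\emph{Step 1. We may assume that $B$ is perfectly isometric to $kN$}, in the sense
of \cite{Bro}.

For $p=3$, Brou\'e's conjecture holds for principal blocks with defect group
$C_3\times C_3$ \cite{KK}. So we may replace $G$ by $N$.

Let $p\ge5$. We may assume $O_{p'}(G)=1$. Every orbit of $W$ on the lines of $S$
has length at least $(p+1)/2\ge3$. So a minimal normal subgroup $H$ of $G$
contains $S$, and is not a product of two nonabelian simple groups. If $H$ is
abelian, then $G\cong N$. Otherwise $H$ is simple. By Corollary \ref{loops} and
Theorem \ref{B}, $H$ is then exceptional. So $S$ has the same automizer in $H$ as
in $G$, and $G=HC_G(S)$ by the Frattini argument. By the Alperin--Dade theorem
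\cite{Al,Da}, $B\cong B_0(H)$. Thus we may assume that $G$ is simple, and we apply
the classification.

For sporadic groups, principal blocks with abelian defect groups are perfectly
isometric to their Brauer correspondents \cite{Ro94}. Alternating groups do not
occur, since their automizers preserve a pair of lines. In defining characteristic
the only candidate is $PSL_2(p^2)$, whose automizer is cyclic. For the Tits group,
$p=5$ and the automizer has order $48$.

For the other groups of Lie type, the automizer is the relative Weyl group of a
Sylow torus, here a complex reflection group of rank two; see \cite{BMM} and its
tables, and also \cite{EM,Ro14}. For classical groups it is $S_3$, $G(m,1,2)$ or
$G(m,2,2)$. None of these is dihedral of order at least $12$. For the remaining
types it is a primitive reflection group, hence not dihedral, except in two cases:
\begin{itemize}
\item $G_2(q)$ or ${}^3D_4(q)$ with $p\mid q^2-1$, where it is dihedral of order
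$12$, so that $p=5$;
\item ${}^2F_4(2^{2a+1})$ with $p\mid2^{2a+1}-1$, where it is dihedral of order
$16$, so that $p=7$.
\end{itemize}
In these cases $p$ does not divide the order of the Weyl group of the algebraic
group. The principal block is then perfectly isometric to its Brauer correspondent
by \cite[Theorem 5.24]{BMM}; when $S$ lies in a split torus, as in the second
case, see also \cite{Pu}. This completes Step 1.

\smallskip
\emph{Step 2. A virtual projective character.}
We identify $K_0(\operatorname{proj}B)$ with the lattice of generalized characters
of $B$ that vanish on $p$-singular elements. The Euler form becomes the usual
inner product. Perfect isometries preserve these lattices \cite{Bro}.

The group $N$ has four linear characters $1,\det,\epsilon,\epsilon\det$, inflated
from $W/W'\cong C_2^2$. The images in $W$ of the $p$-singular elements of $N$ are
the identity and the reflections. These cover three of the four elements of
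$W/W'$. So the virtual projective characters supported on the linear characters
are exactly the multiples of $1+\det-\epsilon-\epsilon\det$. This character has
inner product $1$ with the projective character $\Ind_W^N1$.

Transporting this to $B$, we get $\Phi=\sum_{i=1}^4\pm\chi_i$ in
$K_0(\operatorname{proj}B)$, with the $\chi_i$ distinct and irreducible, such
that:
\begin{enumerate}
\item[(i)] every element of $K_0(\operatorname{proj}B)$ supported on
$\chi_1,\dots,\chi_4$ is a multiple of $\Phi$;
\item[(ii)] $\Phi$ has inner product $1$ with some element of
$K_0(\operatorname{proj}B)$.
\end{enumerate}

Each $\chi_i$ is $p$-rational. Otherwise it has a Galois conjugate
$\chi'\ne\chi_i$ with the same values on $p$-regular elements, so $\chi_i-\chi'$
is orthogonal to all projectives. Transporting back, some $\psi\pm\psi'$ vanishes
on the $p$-regular elements of $N$, with $\psi$ linear and $\psi'\ne\psi$
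irreducible. This forces $\psi'$ to be linear and equal to $\psi$ on $W$, which is
impossible.

Let $\cO$ be the ring of Witt vectors of $k$, with fraction field $K$. Since
$|S|=p^2$, the central idempotents of these characters satisfy
\begin{equation}\label{idem}
p^2e_{\chi_i}\in\cO G .
\end{equation}

\smallskip
\emph{Step 3. A summand with endomorphism algebra $k[\xi,\zeta]/(\xi^2,\zeta^2)$.}
By (T2) and (T3), $\Phi=[U]$ with $U\in\add T$ for a basic tilting complex $T$. By
\cite{Ri91}, $T$ lifts to a tilting complex $\hat T$ over the principal block of
$\cO G$. Its endomorphism ring is $\cO$-free and reduces to $\End(T)$, so the
summands of $T$ lift too.

As $\Hom(\hat T,\hat T[i])=0$ for $i\ne0$, each ordinary irreducible character
occurs in at most one degree of the cohomology of $K\otimes\hat T$. So there is no
cancellation between the characters of the summands of $U$. By (i), $U$ is
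indecomposable.

Thus $E=\End(U)$ is a local symmetric algebra of dimension
$\langle\Phi,\Phi\rangle=4$. Let $\hat E=\End(\hat U)$. The four idempotents
$e_{\chi_i}$ act nontrivially on $K\otimes\hat U$, so $K\otimes\hat E=K^4$. In
particular $E$ is commutative.

Suppose $E$ is generated by one nilpotent element. Then $\hat E=\cO[a]$ for some
$a=(a_1,\dots,a_4)$, with distinct $a_i\in p\cO$. By \eqref{idem}, there is a
polynomial $h$ over $\cO$ with $h(a_1)=p^2$ and $h(a_2)=h(a_3)=h(a_4)=0$. But then
$h(a_1)$ is divisible by $\prod_{i>1}(a_1-a_i)\in p^3\cO$, a contradiction.

So the radical layers of $E$ have dimensions $1,2,1$. Multiplication is given by a
nondegenerate symmetric form on the middle layer. As $p$ is odd,
$E\cong k[\xi,\zeta]/(\xi^2,\zeta^2)$.

\smallskip
\emph{Step 4. Condition} (R) \emph{holds for $\End(T)$.}
The classes of the indecomposable summands of $T$ form a basis of $K_0$. By (ii),
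$\Hom(U,U')$ has odd dimension for one such summand $U'$, necessarily different
from $U$. Let $D$ be an odd-dimensional indecomposable summand of this $E$-module.
Let $r_0,r_1,\dots$ be the ranks in its minimal free resolution. We claim that
they are unbounded.

If some syzygy of $D$ is simple, this holds because the ranks for $k$ are
$1,2,3,\dots$. Otherwise every syzygy is indecomposable, neither simple nor
projective, so its radical equals its socle. Then $\dim\Omega^iD=r_{i-1}+r_i$ for
$i\ge1$, and this number is odd. Exactness gives $4r_i=r_{i-1}+2r_i+r_{i+1}$. So
$(r_i)$ is an arithmetic progression of positive integers with odd difference, and
it is unbounded.

Thus (R) holds for $\End(T)$, with $I_0$ corresponding to $U$ and $j$ to $U'$. But
$\End(T)$ is tilting-discrete, so this contradicts Proposition \ref{bounded}.
\end{proof}

\section{Proof of Theorem \ref{A}}

The implications (5)$\Rightarrow$(1)$\Rightarrow$(2) are trivial, and
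(2)$\Rightarrow$(3) follows from Lemma \ref{finite}. Put $H=O^p(G)$.

\emph{(4)$\Rightarrow$(5).} Subgroups of small groups are small, so (T4) applies
to every block of $kH$. Apply Lemma \ref{ind}(a) with $e=1$, and then apply Lemma
\ref{finite} to each block of $kG$.

\emph{(3)$\Rightarrow$(4).} By Corollary \ref{loops}, $\Omega BG^\wedge_p$ has
bounded Betti numbers. By Theorem \ref{B}, either (4) holds or $H$ is exceptional.
Suppose the latter. Let $P$ be a Sylow $p$-subgroup of $G$ and put $S=P\cap H$.

The image of $P$ in $GL(S)$ normalizes the automizer $O(f)$. So it preserves the
space $\F_pf$ of $O(f)$-invariant quadratic forms. Being a $p$-group, it fixes
$f$. It therefore lies in the $p'$-group $O(f)$ and is trivial. Thus, for each
$g\in P$, the group $H\langle g\rangle$ has the abelian Sylow subgroup
$S\langle g\rangle$.

By Kn\"orr's theorem \cite{Kn}, a simple module in a block with abelian defect
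group has that defect group as a vertex. So no simple
$B_0(H\langle g\rangle)$-module is induced from a proper subgroup containing $H$.
Since $B_0(H\langle g\rangle)$ is the only block covering $B_0(H)$, Clifford
theory shows that $g$ fixes every simple $B_0(H)$-module. As $G=HP$, so does $G$.

Finally, $B_0(G)$ is the only block of $kG$ covering $B_0(H)$. Lemma \ref{ind}(b)
shows that $B_0(H)$ is tilting-discrete, contrary to Proposition \ref{exc}. \qed

\begin{thebibliography}{99}\small
\bibitem{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory},
Compos. Math. 150 (2014).
\bibitem{Ai13} T. Aihara, \emph{Tilting-connected symmetric algebras}, Algebr.
Represent. Theory 16 (2013).
\bibitem{Ai25} T. Aihara, \emph{Examples of tilting-discrete symmetric algebras},
arXiv:2511.06695.
\bibitem{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated
categories}, J. London Math. Soc. 85 (2012).
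\bibitem{AM} T. Aihara, Y. Mizuno, \emph{Classifying tilting complexes over
preprojective algebras of Dynkin type}, Algebra Number Theory 11 (2017).
\bibitem{Al} J. L. Alperin, \emph{Isomorphic blocks}, J. Algebra 43 (1976).
\bibitem{Be} D. J. Benson, \emph{An algebraic model for chains on
$\Omega BG^\wedge_p$}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{BGS} D. J. Benson, J. P. C. Greenlees, S. Shamir, \emph{Complete
intersections and mod $p$ cochains}, Algebr. Geom. Topol. 13 (2013).
\bibitem{Bk} Y. Berkovich, \emph{Groups of prime power order}, vol.~1, de Gruyter,
2008.
\bibitem{BK} A. K. Bousfield, D. M. Kan, \emph{Homotopy limits, completions and
localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem{Bro} M. Brou\'e, \emph{Isom\'etries parfaites, types de blocs,
cat\'egories d\'eriv\'ees}, Ast\'erisque 181--182 (1990).
\bibitem{BMM} M. Brou\'e, G. Malle, J. Michel, \emph{Generic blocks of finite
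reductive groups}, Ast\'erisque 212 (1993).
\bibitem{Br61} W. Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. 74 (1961).
\bibitem{Br63} W. Browder, \emph{On differential Hopf algebras}, Trans. Amer.
Math. Soc. 107 (1963).
\bibitem{CR} J. Chuang, R. Rouquier, \emph{Derived equivalences for symmetric
groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008).
\bibitem{Da} E. C. Dade, \emph{Remarks on isomorphic blocks}, J. Algebra 45
(1977).
\bibitem{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite
algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).
\bibitem{EJR} F. Eisele, G. Janssens, T. Raedschelders, \emph{A reduction theorem
for $\tau$-rigid modules}, Math. Z. 290 (2018).
\bibitem{EM} M. Enguehard, J. Michel, \emph{The Sylow subgroups of a finite
reductive group}, Bull. Inst. Math. Acad. Sin. (N.S.) 13 (2018).
\bibitem{Er} K. Erdmann, \emph{Blocks of tame representation type and related
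algebras}, Lecture Notes in Math. 1428, Springer, 1990.
\bibitem{GR} P. Gabriel, C. Riedtmann, \emph{Group representations without
groups}, Comment. Math. Helv. 54 (1979).
\bibitem{Hi} N. Hiramae, \emph{$\tau$-Tilting finiteness of group algebras over
generalized symmetric groups}, arXiv:2405.10726.
\bibitem{HK} N. Hiramae, Y. Kozakai, \emph{$\tau$-Tilting finiteness of group
algebras of semidirect products of abelian $p$-groups and abelian $p'$-groups},
arXiv:2405.10021.
\bibitem{Ho} T. Holm, \emph{Derived equivalence classification of algebras of
dihedral, semidihedral, and quaternion type}, J. Algebra 211 (1999).
\bibitem{Kn} R. Kn\"orr, \emph{On the vertices of irreducible modules}, Ann. of
Math. 110 (1979).
\bibitem{KK} S. Koshitani, N. Kunugi, \emph{Brou\'e's conjecture holds for
principal $3$-blocks with elementary abelian defect group of order $9$},
J. Algebra 248 (2002).
\bibitem{Ko} Y. Kozakai, \emph{On tilting complexes over blocks covering cyclic
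blocks}, arXiv:2207.12668.
\bibitem{Le} R. Levi, \emph{On homological rate of growth and the homotopy type of
$\Omega BG^\wedge_p$}, Math. Z. 226 (1997).
\bibitem{Mc} J. McCleary, \emph{On the mod $p$ Betti numbers of loop spaces},
Invent. Math. 87 (1987).
\bibitem{MM} J. Milnor, J. Moore, \emph{On the structure of Hopf algebras}, Ann.
of Math. 81 (1965).
\bibitem{Pu} L. Puig, \emph{Alg\`ebres de source de certains blocs des groupes de
Chevalley}, Ast\'erisque 181--182 (1990).
\bibitem{Ri89} J. Rickard, \emph{Derived categories and stable equivalence},
J. Pure Appl. Algebra 61 (1989).
\bibitem{Ri91} J. Rickard, \emph{Lifting theorems for tilting complexes},
J. Algebra 142 (1991).
\bibitem{Ri} J. Rickard, \emph{Infinitely many algebras derived equivalent to a
block}, arXiv:1310.2403.
\bibitem{RS} M. Rothenberg, N. E. Steenrod, \emph{The cohomology of classifying
spaces of $H$-spaces}, Bull. Amer. Math. Soc. 71 (1965).
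\bibitem{Ro94} R. Rouquier, \emph{Isom\'etries parfaites dans les blocs \`a
d\'efaut ab\'elien des groupes sym\'etriques et sporadiques}, J. Algebra 168
(1994).
\bibitem{Ro14} R. Rouquier, \emph{Automizers as extended reflection groups},
arXiv:1010.4340.
\end{thebibliography}
\end{document}
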